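# Perfect state transfer from central involutions: all finite groups, and linear groups in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantangi and Sin found nontrivial perfect state transfer in normal Cayley graphs of GL(2,q), GU(2,q) and SL(2,q), and in the orbital scheme GL(2,q²)//GL(2,q) for q ≡ 3 (mod 4). We determine all finite groups that have such a Cayley graph, and all pairs (n,q), n ≥ 2, for which GL(n,q²)//GL(n,q) contains such a graph. In higher dimensions we construct sparse examples without twin vertices. We also settle a question of Árnadóttir and Guo on abelian Cayley presentations.

## 1. Introduction

A graph with adjacency matrix $A$ has *perfect state transfer* (PST) from $x$ to $y\ne x$ at time $\tau$ if $U(\tau)=e^{-i\tau A}$ maps $e_x$ to a multiple of $e_y$.

A Cayley graph $\mathrm{Cay}(G,S)$ is *normal* if $S$ is a union of conjugacy classes. In that case $U(\tau)$ is a symmetric matrix given by a central element of $\mathbb CG$. So PST from $1$ to $z$ forces $z$ to be a central involution and $U(\tau)$ to be a multiple of $z$. When $4$ divides $|G|$, the set $S=G\setminus\{1,z\}$ always gives PST. Following [PS], we call this graph *trivial*.

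Vertices $x,y$ are *twins* if they have the same neighbours outside $\{x,y\}$. A graph is *co-connected* if its complement is connected. We write $\mathrm{GL}^{\varepsilon}$ for GL when $\varepsilon=1$ and for GU when $\varepsilon=-1$, and similarly $\mathrm{SL}^\varepsilon$.

### Previous results

Pantangi and Sin [PS] asked for groups with nontrivial connected examples, and proved two theorems.

- **(PS1)** For $q$ odd, each of $\mathrm{GL}(2,q)$, $\mathrm{GU}(2,q)$ and $\mathrm{SL}(2,q)$ has a nontrivial connected normal Cayley graph with PST.
- **(PS2)** For $q\equiv3\pmod 4$, the orbital scheme $\mathrm{GL}(2,q^2)/\!/\mathrm{GL}(2,q)$ contains a connected graph with PST that is not the complement of a perfect matching.

In all of their graphs the transfer takes place between twins.

Normal Cayley graphs with PST have been characterized for cyclic groups [Ba], abelian groups with cyclic Sylow 2-subgroup [AG1], extraspecial 2-groups [SS] and dihedral groups [W].

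Árnadóttir and Guo [AGu] showed that a nonabelian group with an abelian subgroup of index two has a connected Cayley graph with PST exactly when its order is divisible by 4. Their existence proof uses the trivial graph. They also showed that many published nonabelian examples are Cayley graphs of abelian groups, whereas the $\mathrm{SL}(2,q)$ graph of [PS] is not, for $q\ge5$. For the GL and GU graphs they checked the four smallest members by computer and left the general case open.

### New results

The first theorem replaces (PS1) by a classification over all finite groups.

**Theorem A.** Let $G$ be a finite group with $|G|>2$, let $z$ be a central involution, and put $K=G/\langle z\rangle$.

1. There is a nontrivial connected normal Cayley graph on $G$ with PST from $1$ to $z$ if and only if $K$ has an involution $t$ with $|C_K(t)|>2$. This fails exactly when $|K|$ is odd, or $K=O\rtimes\langle t\rangle$ with $O$ abelian of odd order (possibly trivial) and $t$ an involution inverting $O$.
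2. Let $r$ be the number of conjugacy classes of cyclic subgroups of $K$, and $b$ the number of Galois orbits on the 2-blocks of $K$. Exactly $2^{r-b}$ normal connection sets make $1$ and $z$ twins with PST between them at time $\pi/2$.

In particular, such a graph exists for every central involution of every group of order divisible by 8. By the odd order theorem, the same holds for every nonsolvable group.

For classical groups we obtain graphs with stronger properties.

**Theorem B.** Let $q$ be a power of an odd prime $p$. Put $d=2$ if $p\ge7$ and $d=4$ otherwise. Let $G$ be one of

- $\mathrm{GL}^\varepsilon(n,q)$ with $n>d$;
- $\mathrm{SL}^\varepsilon(n,q)$ with $n>d$ and $n$ even;
- $\mathrm{Sp}(n,q)$ with $n>2d$ and $n$ even.

Then $G$ has a normal Cayley graph with PST at time $\pi/2$ that is connected, co-connected and twin-free, and is not a Cayley graph of any abelian group. Its degree is at most $q^{20n}=|G|^{O(1/n)}$.

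The method also settles the case left open in [AGu].

**Theorem C.** For every odd $q\ge5$, the $\mathrm{GL}(2,q)$ and $\mathrm{GU}(2,q)$ graphs of [PS] are not Cayley graphs of abelian groups.

Finally, we remove both the dimension restriction and the congruence restriction from (PS2).

**Theorem D.** Let $n\ge2$. The scheme $\mathrm{GL}(n,q^2)/\!/\mathrm{GL}(n,q)$, which has more than $q^{n^2}$ points, contains a graph with PST if and only if $q$ is odd. For odd $q$ it contains an explicit connected and co-connected graph of degree at most $q^{6n}$ with PST at time $\pi/2$. This graph is twin-free if $n\ge3$ or $q\equiv3\pmod4$.

We do not classify the existence of twin-free examples in the small dimensions omitted from Theorem B, or for $n=2$, $q\equiv 1\pmod 4$ in Theorem D.

## 2. Preliminaries

We use the following result of Godsil [Go, Theorem 4.1 and Corollary 3.3]. If a vertex-transitive graph has PST at time $\tau$, then its eigenvalues are integers and $U(\tau)=\gamma T$, where $T$ is a fixed-point-free involution in the centre of the automorphism group.

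**Lemma 1.** Let $T$ be a fixed-point-free involutory automorphism of a graph with adjacency matrix $A$.

(a) If the eigenvalues of $A-T$ are integers, all congruent modulo 4, then $U(\pi/2)$ is a multiple of $T$.

(b) If $U(\tau)=\gamma T$, then every pair of twins has the form $\{x,Tx\}$.

(c) If $U(\tau)=\gamma T$ and $A$ has integer eigenvalues, then the eigenvalues of $A$ on $\ker(T-I)$ are all congruent modulo 4.

*Proof.* (a) The matrix $e^{-i\pi(A-T)/2}$ is scalar, and $e^{-i\pi T/2}=-iT$.

(b) The transposition of two twins is an automorphism. It commutes with $U(\tau)$, and hence with $T$.

(c) Let $\alpha,\alpha'$ be eigenvalues on $\ker(T-I)$, and $\beta$ an eigenvalue on $\ker(T+I)$. Then $\tau(\alpha-\beta)$ is an odd multiple of $\pi$, and $\tau(\alpha-\alpha')$ is an even multiple. So all differences $\alpha-\beta$ have the same 2-adic valuation $v$, and $2^{v+1}$ divides $\alpha-\alpha'$.

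Order the vertices so that $T=\begin{pmatrix}0&I\\I&0\end{pmatrix}$ and $A=\begin{pmatrix}B&C\\C&B\end{pmatrix}$. The two restrictions of $A$ are $B+C$ and $B-C$, whose characteristic polynomials agree modulo 2. Hence some $\alpha-\beta$ is even, and $v\ge1$. ∎

We identify a subset of a group with its sum in the group algebra. For central $x$ and an irreducible character $\chi$, put $\omega_\chi(x)=\chi(x)/\chi(1)$. The eigenvalues of a normal Cayley graph $\mathrm{Cay}(G,S)$ are the algebraic integers $\omega_\chi(S)$.

The *rational class* $\mathcal C(g)$ is the set of conjugates of generators of $\langle g\rangle$. For $k$ prime to $|G|$, the Galois automorphism $\sigma_k:\zeta\mapsto\zeta^k$ sends $\omega_\chi(S)$ to $\omega_\chi(\{s^k:s\in S\})$. Consequently all $\omega_\chi(S)$ are integers if and only if $S$ is a union of rational classes. The number of rational classes equals the number of Galois orbits on $\mathrm{Irr}(G)$.

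## 3. Proof of Theorem A

Call a union $Y$ of conjugacy classes of $K$ *even* if every $\omega_\chi(Y)$ is an even integer. We allow $1\in Y$.

We need the following standard facts about 2-blocks [N, Chapter 3].

- If $\chi$ and $\psi$ lie in the same block, then $\omega_\chi$ and $\omega_\psi$ agree on class sums modulo a prime ideal over 2.
- The Galois group permutes the blocks.
- The idempotent $|K|^{-1}\sum_{g}\sum_{\chi\in B}\chi(1)\chi(g^{-1})g$ of a block $B$ has 2-integral coefficients, and these vanish at elements of even order.

Call the union of a Galois orbit of blocks a *rational block*.

**Lemma 2.** The group $K$ has exactly $2^{r-b}$ even subsets. If $K$ has an involution $t$ with $|C_K(t)|>2$, then $r-b\ge2$.

*Proof.* Let $R\cong\mathbb Z^r$ be the integer span of the rational class sums. For $x\in R$, the parity of the integer $\omega_\chi(x)$ depends only on the rational block containing $\chi$. This defines a linear map $R/2R\to\mathbb F_2^b$.

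The coefficients of the idempotent of a rational block are rational, 2-integral and constant on rational classes. An odd multiple of this idempotent therefore lies in $R$, and it maps to a standard basis vector. So the map is onto. Elements of $R/2R$ correspond to unions of rational classes, and the kernel corresponds to the even subsets. This gives the count.

Now let $t$ be an involution, and suppose that $r-b\le1$. Every rational block $\mathcal B$ satisfies
$$\sum_{\chi\in\mathcal B}\chi(1)\chi(t)=0. \tag{1}$$
The numbers $\chi(1)$ and $\chi(t)$ are integers, so they are constant on Galois orbits.

By (1), the rational block containing the trivial character contains at least two Galois orbits. There are only $r\le b+1$ orbits in all. So this rational block is $\{1\}\cup\mathcal O$ for a single orbit $\mathcal O$, and every other rational block is a single orbit.

By (1), $\chi(t)=0$ outside $\{1\}\cup\mathcal O$, and $|\mathcal O|\chi(1)\chi(t)=-1$ for $\chi\in\mathcal O$. Thus $|\mathcal O|=1$ and $|C_K(t)|=\sum_\chi\chi(t)^2=2$. ∎

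**Proof of part 2.** We use the familiar doubling construction; compare [BMP]. For an inverse-closed union $Y$ of classes of $K$, let $\widetilde Y$ be its preimage in $G$. Put
$$S_Y=\begin{cases}\widetilde Y\cup\{z\}&\text{if }1\notin Y,\\ \widetilde Y\setminus\{1,z\}&\text{if }1\in Y.\end{cases}$$
The map $Y\mapsto S_Y$ is a bijection onto the normal connection sets for which $1$ and $z$ are twins.

The element $\widetilde Y$ acts as $2Y$ on $\ker(z-1)\cong\mathbb CK$, and as $0$ on $\ker(z+1)$. On these two spaces, $S_Y$ therefore has eigenvalues $2\omega_\chi(Y)+1$ and $-1$ in the first case, and $2\omega_\chi(Y)-2$ and $0$ in the second.

So $U(\pi/2)$ is a multiple of $z$ exactly when all the differences $2\omega_\chi(Y)\pm2$ lie in $2+4\mathbb Z$. This says that $Y$ is even, and Lemma 2 gives the count.

**Existence in part 1.** By Lemma 2 there is an even set $Y\ne\emptyset,K$. The set $K$ is even, since its eigenvalues are $|K|$ and $0$. Hence $K\setminus Y$ is even too.

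The sets $\{1\}$ and $K\setminus\{1\}$ are not even. So $\mathrm{Cay}(K,Y\setminus\{1\})$ is neither empty nor complete. A graph or its complement is connected, so after replacing $Y$ by $K\setminus Y$ if necessary, this graph is connected. Then $\mathrm{Cay}(G,S_Y)$ is connected and nontrivial, and has PST.

**Nonexistence in part 1.** Suppose that a connected normal Cayley graph $\mathrm{Cay}(G,S)$ has PST from $1$ to $z$, at any time. Let $f\in\mathbb ZK$ be the image of $S$. Its coefficients lie in $\{0,1,2\}$. By Lemma 1(c), all $\omega_\chi(f)$ are integers congruent to some $a$ modulo 4.

We use the following observation.

$(*)$ *Let $O$ have odd order, and let $x=\sum x_gg$ be central in $\mathbb ZO$. If every $\omega_\chi(x)$ lies in $a+4\mathbb Z$, then $4\mid x_g$ for all $g\ne1$.*

Indeed, for $g\ne1$ we have $|O|x_g=\sum_\chi\chi(1)\chi(g^{-1})(\omega_\chi(x)-a)$, which is 4 times an algebraic integer.

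If $|K|$ is odd, then $(*)$ gives $S\subseteq\{z\}$. This contradicts connectedness. (Compare the odd-order theorem of [AG2].)

Suppose instead that $C_K(t)=\langle t\rangle$ for an involution $t$. A Sylow 2-subgroup containing $t$ has centre $\langle t\rangle$, so it equals $\langle t\rangle$. Thus $K=O\rtimes\langle t\rangle$ with $|O|$ odd. The involution $t$ fixes no nonidentity element of $O$, so it inverts $O$, and $O$ is abelian. Conversely, every involution in a group of this form is self-centralizing.

The coset $Ot$ is a single conjugacy class. Write $f=f_0+c\cdot Ot$ with $f_0\in\mathbb ZO$, and let $|f_0|$ be the sum of the coefficients of $f_0$. The trivial and sign characters give the eigenvalues $|f_0|\pm c|O|$, so $c$ is even. Connectedness forces $c=2$.

For each nontrivial character $\alpha$ of $O$, the induced character gives the eigenvalue $\alpha(f_0)$. Hence $(*)$ applies to $f_0-2O$, and every nonidentity coefficient of $f$ equals 2. Therefore $S\supseteq G\setminus\{1,z\}$. The complete graph is excluded by Lemma 1(b), so the graph is trivial. ∎

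For dihedral $G$, this last case is [W, Theorem 1.1(3)].

## 4. Two arithmetic tools

The first tool gives divisibility of eigenvalues without a character table. It is a form of the classical divisibility of traces in abelian number fields. It extends the role played in [Ba] by elements of order divisible by 8.

Let $g\in G$ have order $m=2^am'$ with $m'$ odd. In $\mathcal U=(\mathbb Z/m)^\times$ put
$$J=\{k:k\equiv1\!\!\pmod{m'}\},\qquad N=\{k:g^k\text{ is conjugate to }g\}.$$
Define $e(g)=|J:J\cap N|$. Since $J\cong(\mathbb Z/2^a)^\times$, this is a power of 2.

**Lemma 3.** Every $\omega_\chi(\mathcal C(g))$ is an integer divisible by $e(g)$.

*Proof.* Write an $m$th root of unity as $\xi\eta$, with $\xi$ of 2-power order and $\eta$ of odd order. The average of $(\xi\eta)^k$ over $k\in J$ is $\xi\eta$ if $\xi=\pm1$, and is $0$ otherwise. So averaging over $J$ preserves the ring of integers $\mathbb Z[\zeta_m]$.

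Let $\alpha\in\mathbb Z[\zeta_m]$ be the value of $\omega_\chi$ on the conjugacy class of $g$. Let $\beta\in\mathbb Z[\zeta_m]$ be its average over $J$. Since $N$ fixes $\alpha$,
$$\omega_\chi(\mathcal C(g))=\sum_{k\in\mathcal U/N}\sigma_k\alpha=e(g)\sum_{k\in\mathcal U/JN}\sigma_k\beta .$$
The last sum is a rational algebraic integer. ∎

By Lemma 1(a), in any finite group, a central involution together with any union of rational classes satisfying $4\mid e(g)$ gives a Cayley graph with PST.

The second tool rules out abelian presentations. For a prime $\ell$, let $O_{\ell'}(G)$ be the largest normal subgroup of $G$ of order prime to $\ell$.

**Lemma 4.** Suppose that a normal Cayley graph $\mathrm{Cay}(G,S)$ has integer eigenvalues and is also a Cayley graph of an abelian group. If $\chi,\psi\in\mathrm{Irr}(G)$ and $\chi/\chi(1)=\psi/\psi(1)$ on $O_{\ell'}(G)$, then $\omega_\chi(S)\equiv\omega_\psi(S)\pmod\ell$.

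*Proof.* Let $P$ be the orthogonal projection onto the sum of the eigenspaces whose eigenvalues are congruent to $\omega_\chi(S)$ modulo $\ell$. Let $\Delta$ be the graph in which $x$ and $y$ are joined when $P_{xy}\ne0$. Neither $P$ nor $\Delta$ depends on a Cayley presentation.

First use a presentation $\mathrm{Cay}(D,S')$ with $D$ abelian. Let $\alpha,\beta$ be characters of $D$, with $\beta$ of $\ell$-power order. The values of $\beta$ are congruent to 1 modulo a prime ideal over $\ell$. So the integers $\alpha(S')$ and $(\alpha\beta)(S')$ are congruent modulo $\ell$.

Hence $P_{xy}=|D|^{-1}\sum_\alpha\alpha(xy^{-1})$, where $\alpha$ runs over a union of cosets of the Sylow $\ell$-subgroup of the dual group. This sum vanishes unless $xy^{-1}$ has order prime to $\ell$. So the components of $\Delta$ are cosets of a subgroup of $D$ of order prime to $\ell$.

In the presentation over $G$, the projection $P$ is multiplication by a central idempotent $u$. The components of $\Delta$ are the cosets of the normal subgroup generated by the support of $u$. This subgroup has order prime to $\ell$, so $u$ is supported on $O_{\ell'}(G)$. Therefore $\omega_\psi(u)=\omega_\chi(u)=1$, which is the required congruence. ∎

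## 5. Proofs of Theorems B and C

We use two standard facts about the groups in these theorems.

First, the derived subgroup $G'$, which is $\mathrm{SL}^\varepsilon$ or $\mathrm{Sp}$, is quasisimple, and every noncentral normal subgroup of $G$ contains it. In particular $O_{p'}(G)=Z(G)$, where $p$ is the characteristic.

Second, the Steinberg character $\mathrm{St}$ is irreducible, has degree $|G|_p$, and has $Z(G)$ in its kernel. It takes the value $\pm|C_G(x)|_p$ on semisimple $x$ and vanishes elsewhere [C, Theorem 6.5.9].

### Proof of Theorem B

**Construction.** Let $\lambda$ generate $\mathbb F_{q^d}^\times$, and take $\varepsilon=1$ in the symplectic case. Choose a semisimple $h\in\mathrm{GL}^\varepsilon(d,q)$ with eigenvalues $\lambda^{(\varepsilon q)^j}$ for $0\le j<d$.

For $\varepsilon=1$ this is a Singer cycle. For $\varepsilon=-1$, take a Singer cycle $w$ of $\mathrm{GL}(d/2,q^2)$, and let $h=w\oplus\bar w^{-\mathsf T}$ act on two complementary totally isotropic subspaces. In both cases $\det h$ has order $q-\varepsilon$.

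In the three cases of the theorem, put respectively
$$g=h\oplus I,\qquad g=h\oplus(\det h)^{-1}\oplus I,\qquad g=h\oplus h^{-\mathsf T}\oplus I.$$
The identity block is nonempty, and $g$ has order $q^d-1$. Let $y=g^{(q^d-1)/(p^d-1)}$, which has order $p^d-1$.

We make one exception: in $\mathrm{SL}(6,3)$ take $g=y=h^2\oplus I_2$, of order 40.

We show that at least one of the following sets has all the stated properties:
$$S_1=\{-I\}\cup\mathcal C(g),\qquad S_2=S_1\cup\mathcal C(y).$$

**State transfer.** By Lemmas 1(a) and 3, it suffices to show that $e(g)\ge4$ and $e(y)\ge4$. In $\mathrm{SL}(6,3)$, comparing eigenvalues gives $N\subseteq\{1,3,9,27\}$, while $J=\{1,11,21,31\}$. So $e(g)=4$.

Otherwise, let $(x,s)$ be $(g,q)$ or $(y,p)$. Then $x$ has order $m=s^d-1$. Let $\nu$ be the corresponding power of $\lambda$, also of order $m$. Apart from ones and at most one further entry, the eigenvalues of $x$ have the form $\nu^{\pm q^j}$.

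If $k\in N$, then the $d\ge2$ eigenvalues $\nu^{k(\varepsilon q)^j}\ne1$ of $x^k$ occur, with multiplicity, among those of $x$. At least one of them has the form $\nu^{\pm q^i}$. Hence $N\subseteq\langle s,-1\rangle$. We now bound $J\cap\langle s,-1\rangle$.

- Let $d=4$. Then $16\mid m$, so $|J|\ge8$. Modulo an odd prime divisor of $s^2+1$, the element $s$ has order 4. So $J\cap\langle s,-1\rangle\subseteq\{1,-s^2\}$.
- Let $d=2$, so that $s\ge7$. Then $|J|\ge4$ and $m'>1$. Thus $-1\notin J$, and $J\cap\{\pm1,\pm s\}$ has order at most 2. If its order is 2, then one of $s\pm1$ is a power of 2, necessarily at least 8. In that case $16\mid m$ and $|J|\ge8$.

In every case $e(x)\ge4$. So both $S_1$ and $S_2$ give PST.

**Connectedness.** The rational class of $g$ generates a normal subgroup containing $G'$. In $\mathrm{GL}^\varepsilon$, the determinant of $g$ has order $q-\varepsilon$. So $\mathcal C(g)$ generates $G$ in all cases.

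The connection set of the complement contains every non-semisimple element. These elements generate a normal subgroup containing $G'$. In $\mathrm{GL}^\varepsilon$ they take every determinant, as $(a)\oplus u$ shows for a transvection $u$. Hence both graphs are connected and co-connected.

**No twins.** The multiplicities of the eigenvalues $1$ and $-1$ are constant on $\mathcal C(g)$. They differ from each other: $1$ always occurs, while $-1$ occurs only for $\mathrm{SL}(n,3)$ with $n\ge8$, where the multiplicities are $n-5$ and $1$. Hence $-g\notin\mathcal C(g)$.

If $y\ne g$, then $y$ has smaller order than $-g$. So $g\in S_i$ and $-g\notin S_i$ for $i=1,2$. Thus $I$ and $-I$ are not twins. By Lemma 1(b) and vertex-transitivity, there are no twins at all.

**Degree.** For $x\in S_2\setminus\{-I\}$, the nonzero matrix $x-I$ has rank at most 5 with entries in $\mathbb F_{q^2}$, or rank at most 8 with entries in $\mathbb F_q$. There are at most $Q^{2kn}$ matrices of size $n$ and rank at most $k$ over $\mathbb F_Q$. So $|S_i|\le q^{20n}$.

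**No abelian presentation.** For a union $S$ of rational classes, put $\partial(S)=|S|-\omega_{\mathrm{St}}(S)$. This is additive on disjoint unions, and $\partial(\{-I\})=0$. We claim that $p\nmid\partial(\mathcal C(y))$.

No prime divisor of $p^4-1$ is congruent to 1 modulo $p$. This is clear for prime divisors of $p\pm1$. For a prime divisor of $p^2+1$, the complementary factor would also be congruent to 1 and greater than 1, making the product at least $(p+1)^2$. So $p\nmid\varphi(\operatorname{ord}y)$, and the number $k$ of conjugacy classes in $\mathcal C(y)$ is prime to $p$.

Since $\mathrm{St}$ is rational-valued, it is constant on $\mathcal C(y)$. Therefore
$$\omega_{\mathrm{St}}(\mathcal C(y))=\pm k\,|G:C_G(y)|_{p'}\not\equiv0\pmod p .$$

On the other hand, $C_G(y)$ preserves the nontrivial decomposition $\ker(y-I)\oplus\operatorname{im}(y-I)$. Every Sylow $p$-subgroup of $G$ contains an element with a single Jordan block, so none lies in $C_G(y)$. Thus $p$ divides $|\mathcal C(y)|$, and the claim follows.

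If $y=g$, then $p\nmid\partial(S_1)$. Otherwise $\partial(S_2)-\partial(S_1)=\partial(\mathcal C(y))$. In either case $p\nmid\partial(S_i)$ for some $i$. Lemma 4, applied with $\ell=p$ to the characters $1$ and $\mathrm{St}$, shows that $\mathrm{Cay}(G,S_i)$ has no abelian presentation. ∎

### Proof of Theorem C

Let $G=\mathrm{GL}^\varepsilon(2,q)$ and $\mu=\det G$, a cyclic group of order $q-\varepsilon$. The connection set $S$ of [PS] is a union of rational classes. It consists of the following conjugacy classes; the data come from the character tables in [PS, §3].

| Elements | Number of classes | Class size | St |
|---|---|---|---|
| noncentral involutions | $1$ | $q(q+\varepsilon)$ | $\varepsilon$ |
| non-semisimple, with eigenvalue $x$ | one for each $x\in\mu$ | $q^2-1$ | $0$ |
| eigenvalues outside $\mu$, determinant $1$ | $(q+\varepsilon-2)/2$ | $q(q-\varepsilon)$ | $-\varepsilon$ |
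| eigenvalues outside $\mu$, determinant a nonsquare of $\mu$ | $(q+\varepsilon)/2$ for each nonsquare | $q(q-\varepsilon)$ | $-\varepsilon$ |

Let $\theta$ be a character of $\mu$ with $\theta^2\ne1$, regarded as a character of $G$ through the determinant. Its sums over the squares and over the nonsquares of $\mu$ both vanish. So the second and fourth rows contribute nothing to $\omega_\theta(S)$ or $\omega_{\theta\mathrm{St}}(S)$. We obtain $\omega_\theta(S)\equiv0\pmod p$ and
$$2\omega_{\theta\mathrm{St}}(S)=2\varepsilon(q+\varepsilon)\theta(-1)-\varepsilon(q-\varepsilon)(q+\varepsilon-2)\equiv2\theta(-1)+\varepsilon-2\pmod p .$$

If $q-\varepsilon\ge6$, we can choose $\theta$ with $\theta(-1)=1$, and the right side is $\varepsilon$. The only remaining group is $\mathrm{GL}(2,5)$. There $\theta(-1)=-1$, and the right side is $-3\not\equiv0\pmod5$.

The normalized characters $\theta$ and $\theta\mathrm{St}/q$ agree on $O_{p'}(G)=Z(G)$. Lemma 4 therefore excludes an abelian presentation. ∎

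## 6. Proof of Theorem D

### 6.1 The graphs

Put $F=\mathbb F_q$, $E=\mathbb F_{q^2}$, $V=E^n$ and $G=\mathrm{GL}(n,q^2)$. Dimensions are over $F$ unless stated otherwise, and $[k]=(q^k-1)/(q-1)$. An *$E$-line* is an $E$-subspace of $E$-dimension one.

Fix $\iota\in E\setminus F$. The largest $E$-subspace of an $F$-subspace $M$ is $M\cap\iota M$. Call an $F$-subspace *real* if it contains no $E$-line. Equivalently, its $F$-bases are $E$-independent. Let $Y_k$ be the set of real subspaces of dimension $k$.

The set $X=Y_n$ is the coset space $G/\mathrm{GL}(n,q)$, of size $q^{n(n-1)/2}\prod_{i=1}^n(q^i+1)$. The graphs in the orbital scheme are the $G$-invariant graphs on $X$. Gow [Gw] proved that $\mathbb CX$ is multiplicity-free. So every $G$-invariant matrix on $X$ acts as a scalar on each irreducible constituent.

**Even $q$.** Suppose a $G$-invariant graph has PST. Then there is an involution $T$ of $X$ commuting with $G$. Let $W\in X$ have stabilizer $H$. Then $H$ fixes $TW$.

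As an $FH$-module, $V$ is the sum of two copies of the absolutely irreducible module $W$. Its submodules of dimension $n$ are therefore the $q+1$ spaces $aW$, with $a\in E^\times/F^\times$. By transitivity, $T$ is multiplication by some $a$. This is impossible because $E^\times/F^\times$ has odd order.

From now on $q$ is odd and $\iota^2\in F$. The map $T:W\mapsto\iota W$ is a fixed-point-free involution commuting with $G$. Let $R_j$ be the 0–1 matrix of the relation $\dim(W\cap W')=n-j$. Our graphs have the following adjacency matrices:
$$A=\begin{cases}T+R_1&\text{for }n\ge2,\ q\equiv3\pmod4,\\ T+R_2&\text{for }n\ge3\text{ odd, and any odd }q,\\ T+R_1+R_2&\text{for }n\ge4\text{ even, and any odd }q.\end{cases}\tag{2}$$
These are 0–1 matrices because $W\cap\iota W=0$. The remaining case, $n=2$ with $q\equiv1\pmod4$, is treated in §6.4.

### 6.2 Three lemmas

The first proof uses a commutation relation of the kind familiar from Stanley's differential posets [S].

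**Lemma 5.** Every eigenvalue of $C_n=R_1+[n]I$ lies in $(q+1)\mathbb Z$.

*Proof.* We use induction on $n$, starting from $C_0=0$. Let $N_k$ be the $Y_k\times Y_{k-1}$ inclusion matrix, with $N_0=0$. Then $N_nN_n^{\mathsf T}=C_n$.

For $k<n$, obtain $L_k$ from $N_kN_k^{\mathsf T}$ by keeping only the entries $(W,W')$ for which the $E$-spans $EW$ and $EW'$ are equal. Then $L_k$ is $G$-invariant and is a direct sum of copies of $C_k$. By induction its eigenvalues lie in $(q+1)\mathbb Z$.

For $W\in Y_k$ and $v\notin W$, the space $W+Fv$ is real exactly when $v\notin EW$. So the number of members of $Y_{k+1}$ containing $W$ is
$$u_k=\frac{q^{2n}-q^{2k}}{q^{k+1}-q^k}=q^k[2n-2k]\in(q+1)\mathbb Z.$$
Also, if distinct $W,W'\in Y_k$ share a hyperplane, then $W+W'$ is real exactly when $EW\ne EW'$. Comparing entries gives
$$N_{k+1}^{\mathsf T}N_{k+1}=N_kN_k^{\mathsf T}-L_k+u_kI\qquad(0\le k<n).\tag{3}$$

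Fix an irreducible constituent $\mathcal V$ of $\mathbb CX$. For a $G$-invariant matrix $M$ on $Y_k$, let $t(M)$ be its trace on $\mathrm{Hom}_G(\mathcal V,\mathbb CY_k)$. This is a sum of eigenvalues of $M$. So $t(L_k)$ and $t(u_kI)$ lie in $(q+1)\mathbb Z$.

By cyclicity of the trace, (3) gives
$$t(N_{k+1}N_{k+1}^{\mathsf T})-t(N_kN_k^{\mathsf T})\in(q+1)\mathbb Z.$$
Summing over $k$ gives $t(C_n)\in(q+1)\mathbb Z$. Since $\mathcal V$ has multiplicity one in $\mathbb CX$, the number $t(C_n)$ is the eigenvalue of $C_n$ on $\mathcal V$. ∎

**Lemma 6.** Let $Q$ be a prime power. The central element
$$P_n=\frac{Q^n-1}{Q-1}\cdot1+\sum_{\operatorname{rank}(g-1)=1}g$$
of $\mathbb Z\,\mathrm{GL}(n,Q)$ has all its eigenvalues in $(Q-1)\mathbb Z$.

*Proof.* The eigenvalues are integers, because the sum is over a union of rational classes. We have $P_n=\sum_\Pi K_\Pi$, where $\Pi$ runs over the hyperplanes of $\mathbb F_Q^n$ and $K_\Pi$ is the pointwise stabilizer of $\Pi$. This subgroup acts regularly on the $Q^{n-1}(Q-1)$ vectors outside $\Pi$. For $n=1$ the eigenvalues lie in $\{Q-1,0\}$. Let $n\ge2$ and use induction.

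Let $\Omega$ be the set of injective linear maps $\mathbb F_Q^{n-1}\to\mathbb F_Q^n$. The group $\mathrm{GL}(n,Q)$ is transitive on $\Omega$, with the $K_\Pi$ as point stabilizers. An irreducible module that does not occur in $\mathbb C\Omega$ is killed by every subgroup sum $K_\Pi$, and hence by $P_n$. So it suffices to consider $\mathbb C\Omega$.

Fix $\phi\in\Omega$ with image $\Pi_0$. Then $K_{\Pi_0}\phi=Q^{n-1}(Q-1)\phi$. For $\Pi\ne\Pi_0$, put $\Lambda=\phi^{-1}(\Pi)$. Then $K_\Pi\phi$ is the sum of those $\psi\in\Omega$ that agree with $\phi$ on $\Lambda$ and have image different from $\Pi$.

Each hyperplane $\Lambda$ of $\mathbb F_Q^{n-1}$ arises from $Q$ hyperplanes $\Pi$. Among these, a given $\psi$ agreeing with $\phi$ on $\Lambda$ is counted $Q$ times if its image is $\Pi_0$, and $Q-1$ times otherwise. Those with image $\Pi_0$ are the maps $\phi k$ with $k\in K_\Lambda\le\mathrm{GL}(n-1,Q)$. Hence
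$$P_n\phi\equiv\phi P_{n-1}\pmod{(Q-1)\mathbb Z\Omega}.$$

The left and right actions commute. So $P_n/(Q-1)$ acts as the sum of two commuting matrices: an integer matrix, and the right action of $P_{n-1}/(Q-1)$. By induction both have algebraic integer eigenvalues. The eigenvalues of $P_n/(Q-1)$ are therefore rational algebraic integers. ∎

Define a $G$-invariant matrix on $X$ by
$$Z(W,W')=\#\{g\in G:\ \operatorname{rank}_E(g-1)=1,\ gW=W'\}.$$
By Lemma 6 with $Q=q^2$, the eigenvalues of $Z$ are integers that are all congruent modulo 8.

**Lemma 7.** For some integer $c$,
$$Z+R_1^2=2q^2R_2+(4q^n-2q-2)R_1+cI .$$

*Proof.* The diagonal is constant by transitivity. Let $W\ne W'$, and put $W_0=W\cap W'$, $M=W+W'$ and $j=n-\dim W_0$. Since $M+\iota M=V$, the largest $E$-subspace $M_0$ of $M$ has $E$-dimension $j$.

Elements of $G$ taking $W$ to $W'$ correspond to $F$-isomorphisms $\psi:W\to W'$. The entry $Z(W,W')$ counts those for which $(\psi-1)W$ lies in an $E$-line. Since $\ker(\psi-1)\subseteq W_0$, this entry vanishes for $j>2$. So does $R_1^2(W,W')$.

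*Case $j=2$.* The space $M_0$ contains $q^2+1$ $E$-lines. The intersection $W\cap M_0$ has dimension at least 2 by counting dimensions in $M$, and at most 2 because it is real. So exactly $q+1$ of these lines meet $W$ nontrivially. The same holds for $W'$. Let $m$ be the number that meet both.

If $\psi$ is counted by $Z$, then $(\psi-1)W$ is an $E$-line $L\subseteq M_0$, and $M=W\oplus L=W'\oplus L$. Conversely, each such $L$ gives exactly one $\psi$, namely projection along $L$. Hence
$$Z(W,W')=q^2+1-2(q+1)+m .$$

The $n$-spaces meeting both $W$ and $W'$ in hyperplanes are the $(q+1)^2$ spaces $\Pi+\Pi'$, where $\Pi\subset W$ and $\Pi'\subset W'$ are hyperplanes containing $W_0$. Such a space has real hyperplanes $\Pi$ and $\Pi'$. So it contains at most one $E$-line, and any such line meets both $W$ and $W'$.

Conversely, let $L\subseteq M_0$ be an $E$-line meeting both. Its projections to the two summands of $M/W_0=W/W_0\oplus W'/W_0$ are one-dimensional. Hence $L$ lies in exactly one space $\Pi+\Pi'$. Thus exactly $m$ of these spaces are not real, and
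$$R_1^2(W,W')=(q+1)^2-m .$$
The two entries add to $2q^2$.

*Case $j=1$.* Now $L=M_0$ is an $E$-line, and $M=W+L=W'+L$. Put $\eta=\dim(L\cap W_0)\in\{0,1\}$.

An isomorphism $\psi$ is counted by $Z$ exactly when it fixes $W_0$ pointwise or satisfies $(\psi-1)W\subseteq L$. There are $q^n-q^{n-1}$ of the first kind. Those of the second kind are the isomorphisms compatible with the surjections of $W$ and $W'$ onto $M/L$. These surjections have one-dimensional kernels, so there are again $q^n-q^{n-1}$.

Fix $w\in W\setminus W_0$. A map of both kinds is specified by a choice of $\psi(w)$ in $(w+L)\cap(W'\setminus W_0)$. The set $(w+L)\cap W'$ has $q$ elements.

- If $\eta=0$, then $M=W_0\oplus L$, and exactly one of them lies in $W_0$.
- If $\eta=1$, then $W_0+L$ is an $n$-space different from $W$. It does not contain $w$, so none of them lies in $W_0$.

Hence
$$Z(W,W')=2(q^n-q^{n-1})-(q-1+\eta).$$

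The common $R_1$-neighbours of $W$ and $W'$ are the other members of $X$ that contain $W_0$ or lie in $M$. There are $u_{n-1}=q^n+q^{n-1}$ members containing $W_0$. Those in $M$ are the hyperplanes of $M$ not containing $L$, and they number $[n+1]-[n-1]=q^n+q^{n-1}$. Exactly $q+1-\eta$ members satisfy both conditions. Therefore
$$R_1^2(W,W')=2(q^n+q^{n-1})-(q+1-\eta)-2 .$$
The two entries add to $4q^n-2q-2$. ∎

### 6.3 Properties of the graphs (2)

**State transfer.** For $q\equiv3\pmod4$, Lemmas 5 and 1(a) show that $T+R_1$ has PST at time $\pi/2$.

Now let $q$ be any odd prime power. On an irreducible constituent of $\mathbb CX$, let $x$ and $\rho$ be the eigenvalues of $C_n$ and $R_2$. By Lemma 5, $x$ is an even integer. By Lemma 7, $\rho$ is rational, and so it is an integer. Below, "const" denotes an integer independent of the constituent.

Substitute $R_1=C_n-[n]I$ in Lemma 7 and reduce modulo 8. The eigenvalue of $Z$ is constant modulo 8. The coefficient $4q^n-2q-2$ is divisible by 4, so its product with $x$ vanishes modulo 8. Also $x^2\equiv2x\pmod8$. Hence
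$$2q^2\rho\equiv2x(1-[n])+\text{const}\pmod8 .$$
Since $[n]\equiv n\pmod2$ and $x$ is even, this gives
$$\rho\equiv(n-1)x+\text{const}\pmod4 .$$

So the eigenvalues of $R_2$ are all congruent modulo 4 when $n$ is odd, and those of $R_1+R_2$ are when $n$ is even. Lemma 1(a) gives PST in both cases.

**Connectedness.** Any two $E$-bases of $V$ are linked by exchanging one vector at a time. So the graph $R_1$ is connected.

For $n\ge3$ we deduce that $R_2$ is connected. Let $W,W'$ be $R_1$-adjacent. Put $M=W+W'$, and let $W_1$ be a hyperplane of $W\cap W'$. A vector space is not the union of two proper subspaces, and $n+2<2n$. So we can choose
$$v_1\notin EW_1\cup M,\qquad v_2\notin(EW_1+Ev_1)\cup(M+Fv_1).$$
Then $W_1+Fv_1+Fv_2$ belongs to $X$ and meets $M$ in $W_1$. It is $R_2$-adjacent to both $W$ and $W'$.

**Co-connectedness.** By transitivity, each nonzero vector lies in a proportion $1/(q^n+1)$ of the members of $X$. So the number of members meeting a given $W$ nontrivially, including $W$ itself, is at most
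$$\frac{[n]\,|X|}{q^n+1}<\frac{|X|}{q-1}.\tag{4}$$
Every neighbour of $W$ other than $\iota W$ is among them. Hence the degree is less than $|X|/2$, which forces the complement to be connected.

**Degree.** Every $W'$ with $\dim(W\cap W')\ge n-2$, including $W$ itself, equals $(1+\phi)W$ for an $F$-linear map $\phi:W\to V$ of rank at most 2. There are at most $q^{6n}$ such maps. So the degree is at most $q^{6n}$.

**No twins.** Let $R_j$ be a summand of $A$ in (2), and let $w_1,\dots,w_n$ be a basis of $W$. Put $a=1+\iota$, and let $W'$ be the $F$-span of
$$aw_1,\dots,aw_j,\ w_{j+1},\dots,w_n.$$
Then $W'$ is $R_j$-adjacent to $W$, and $W'\cap\iota W=0$. Since also $W'\ne W$, it is neither equal nor adjacent to $\iota W$. Thus $W$ and $\iota W$ are not twins. By Lemma 1(b) the graph is twin-free.

### 6.4 The case $n=2$, $q\equiv1\pmod4$

Put $\mu=E^\times/F^\times$, a cyclic group of order $q+1$ in which $\iota$ has order 2. For $W\in X$, let $\delta(W)\in\mu$ be the determinant of a basis of $W$. Write $C_2=\sum_{a\in\mu}C^{(a)}$, where $C^{(a)}$ keeps the entries $(W,W')$ with $\delta(W')=a\,\delta(W)$. These matrices are $G$-invariant.

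For a character $\theta$ of $\mu$, the matrix $C_\theta=\sum_a\theta(a)C^{(a)}$ is conjugate to $C_2$ by the diagonal matrix with entries $\theta(\delta(W))$. By Lemma 5, its eigenvalues lie in $(q+1)\mathbb Z$. The $C_\theta$ commute, and
$$C^{(1)}+C^{(\iota)}=\frac2{q+1}\sum_{\theta(\iota)=1}C_\theta .$$
Hence $B=C_2-C^{(1)}-C^{(\iota)}$ has even integer eigenvalues. It is the adjacency matrix of a subgraph of $R_1$. Define
$$A=T+B+TB .$$

Since $W\cap\iota W=0$, the supports of $B$ and $TB$ avoid those of $I$ and $T$. If $W'$ meets both $W$ and $\iota W$ nontrivially, then it has a basis $w_1,\iota w_2$, where $w_1,w_2$ is a basis of $W$. In that case $\delta(W')=\iota\,\delta(W)$, so $B(W,W')=0$. Thus $B$ and $TB$ have disjoint supports, and $A$ is the adjacency matrix of a graph.

The eigenvalues of $A-T=(I+T)B$ are divisible by 4. So Lemma 1(a) gives PST at time $\pi/2$.

For connectedness, suppose $W$ and $W'$ are adjacent in $R_1$ but not in $B$. The members of $X$ containing $W\cap W'$ take every value of $\delta$. Choose one whose value is neither $\delta(W)$ nor $\iota\,\delta(W)$. It is $B$-adjacent to both $W$ and $W'$. Since $R_1$ is connected, so is $B$.

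Finally, every neighbour of $W$ meets $W$ or $\iota W$ nontrivially. By (4), the degree is less than $2|X|/(q-1)\le|X|/2<q^{12}$. So the graph is co-connected and satisfies the degree bound. This completes the proof of Theorem D. ∎
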